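\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Eff}{\overline{Eff}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}

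\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On affine fibres of the moment map and big tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical variety, big tangent bundle, moment map, vector group, VMRT}
\subjclass[2020]{14M27, 14M17, 14J45}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety with an action of a linear algebraic group $G$. We show that a single inequality between dimensions forces the generic fibre of the moment map $T^*X\to\fg^*$ to be affine, and that $TX$ is then big. This gives a short self-contained proof of J.~Liu's theorem on big tangent bundles of quasi-homogeneous varieties, and extends it to all smooth projective spherical varieties. We also shorten the proof of his description of the pseudoeffective cone of $\bP(T^*X)$ for equivariant compactifications of vector groups with Picard number $1$.
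\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$ unless another one is specified.

By Mori's theorem \cite{Mor79}, projective spaces are the only projective manifolds with ample tangent bundle. Many more manifolds $X$ have a \emph{big} tangent bundle, which means that the tautological class $\Lambda$ on the bundle $\pi\colon\bP(T^*X)\to X$ of cotangent lines is big. The known examples include:
\begin{itemize}
\item rational homogeneous spaces, by Richardson's work \cite{Ric74};
\item toric varieties, by Hsiao \cite{Hsi15};
\item the quintic del Pezzo threefold, by H\"oring, Liu and Shao \cite{HLS22};
\item three large classes of quasi-homogeneous varieties, by Liu \cite[Theorem 1.2]{Liu23}: spherical $G$-varieties with a $G$-stable affine open subset (such as symmetric varieties), horospherical varieties, and varieties on which a commutative linear algebraic group has an open orbit.
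\end{itemize}

Our purpose is to simplify the proof of Liu's theorem. For a smooth $G$-variety $X$, let $\Phi\colon T^*X\to\fg^*$ be the moment map and let $\cM$ be the closure of its image. Liu finds, separately for each class, an effective big divisor $A$ such that $T^*X|_{\Supp(A)}$ does not dominate $\cM$. We look at the generic fibre of $\Phi$ instead, and obtain a criterion in which no divisor appears.

\begin{prop}\label{p.criterion}
Let $G$ be a linear algebraic group acting on a projective manifold $X$. Suppose that
\begin{equation}\label{e.main}
2\dim\cM-\dim G\lambda\ \geq\ 2\dim X
\end{equation}
for all $\lambda\in\cM$. Then the geometric generic fibre of $\Phi\colon T^*X\to\cM$ is affine, and $TX$ is big.
\end{prop}

The reason is that all points of a general fibre $\Phi^{-1}(\lambda)$ have the same isotropy algebra. The $G_\lambda$-orbits in this fibre are therefore finite quotients of a linear algebraic group, hence affine, and \eqref{e.main} says that they are open. On an affine fibre, even the inverse of an ample line bundle of $X$ has sections.

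Inequality \eqref{e.main} is immediate when $G$ is commutative and has an open orbit. For spherical varieties it follows from a degeneration of one isotropy algebra. This gives the following statement, which contains all three classes of \cite[Theorem 1.2]{Liu23}.

\begin{thm}\label{t.main}
A projective manifold has big tangent bundle in each of the following cases:
\begin{enumerate}
\item it is a spherical variety under a connected reductive group;
\item a commutative linear algebraic group acts on it with an open orbit.
\end{enumerate}
\end{thm}

The proof in \cite{Liu23} relies on Knop's formula for $\dim\cM$ in terms of complexity and rank \cite[Satz 7.1]{Kno90}, on the Luna--Vust theory for the rank of a boundary divisor, on Goodman's theorem about complements of affine open sets, on affineness criteria for homogeneous spaces, and on the description of the Borel-stable divisors of a horospherical variety. None of these is used here. We need only generic smoothness, flat base change, and textbook facts on big divisors and linear algebraic groups. The complement of the open orbit plays no role.

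The closest later work that we know is the following. Fu and Liu \cite[Theorem 1.3]{FL24} show that $TX$ is big if and only if $T^*X$ is birational to its affinisation. For compactifications of reductive groups, Kononenko \cite[\S\,2.3]{Kon26} obtains this birationality from an affine principal open subset of $T^*X$, which he constructs using Liu's estimate along the boundary. We are not aware of an earlier proof of Theorem \ref{t.main}(1) for arbitrary spherical varieties.

Liu's paper contains a second theorem, on vector groups and varieties of minimal rational tangents (VMRT). We give it a shorter proof as well. The notation is explained in Section \ref{ss.setting}.

\begin{thm}[{\cite[Theorem 1.3]{Liu23}}]\label{t.EC}
Let $X\not\cong\bP^n$ be a Fano manifold of Picard number $1$ which compactifies $\bG_a^n$ equivariantly, with boundary $D$. Write $\cM_D$ for the closure of $\Phi(T^*X|_D)$, and $\cC_o\subseteq\bP(T_oX)=\bP(\fg)$ for the VMRT at the origin $o$.
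\begin{enumerate}
\item The closed cone $\Eff(\bP(T^*X))$ is spanned by $\pi^*D$ and the prime divisors $D_{\cH}$, where $\cH\subseteq\bP(\fg^*)$ runs over the irreducible hypersurfaces containing $\bP(\cM_D)$.
\item If $\cC_o$ is smooth, then $\bP(\cM_D)$ is its dual variety.
\item If $\cC_o$ is smooth and its dual variety is a hypersurface $\cH$ of degree $a$, then $D_{\cH}$ is the total dual VMRT, and
\[
D_{\cH}\sim a\Lambda-2\pi^*D,\qquad \Eff(\bP(T^*X))=\langle D_{\cH},\pi^*D\rangle.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Several ingredients come from earlier work.
\begin{enumerate}
\item Inequality \eqref{e.main} expresses that the general $G$-orbits in $T^*X$ are coisotropic, the ``multiplicity-free'' condition of Guillemin and Sternberg \cite{GS84}. It is well known to hold for spherical varieties, and for reductive groups Knop describes the general fibres of $\Phi$ much more precisely than we need; see \cite{Kno90,Kno94,Vin01} and \cite[\S\,8]{Tim11}. Our observation is that this inequality alone gives bigness, by a short argument valid for any linear group.
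\item We prove \eqref{e.main} for spherical varieties directly, so that this theory is not needed. The proof adapts two classical ideas: horospherical contraction \cite{Pop86,Bri90}, which Knop relates to the moment map in \cite{Kno90}, and the degeneration of semisimple orbits to Richardson orbits \cite{BK79}.
\item In Theorem \ref{t.EC}, the reduction to invariant divisors in (1) and the use of biduality in (3) are Liu's, and we start from the same result of Fu and Hwang as he does. The simplification is Lemma \ref{l.frame}, which replaces his birational comparison of $X$ with a blow-up of $\bP^n$.
\end{enumerate}
\end{rem}

\section{Notation and standard facts}

Varieties are irreducible, and $X$ is a smooth variety of dimension $n\geq1$. We write $\rho\colon T^*X\to X$ for the projection. Lie algebras are denoted by gothic letters, and $G_y$ and $\fg_y$ are the isotropy group and algebra of a point $y$.

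\subsection{Twisted symmetric vector fields}

As in \cite{Liu23}, bigness will be detected by the following standard fact; compare \cite[Lemma 2.3]{HLS22}.

\begin{lem}\label{l.twisted}
Let $X$ be projective and let $A$ be a big divisor on $X$. If $H^0(T^*X,\rho^*\cO_X(-A))\neq0$, then $TX$ is big.
\end{lem}

\begin{proof}
This space equals $\bigoplus_{m\geq0}H^0(X,\Sym^mTX\otimes\cO_X(-A))$, so some class $m\Lambda-\pi^*A$ is effective. Choose a divisor $A'$ such that $\Lambda+\pi^*A'$ is ample, and then $k>0$ such that the class $kA-A'$ is effective. Then
\[
(km+1)\Lambda=(\Lambda+\pi^*A')+k(m\Lambda-\pi^*A)+\pi^*(kA-A')
\]
is the sum of an ample class and an effective class.
\end{proof}

\subsection{The moment map}

In this subsection the ground field may be any algebraically closed field of characteristic zero. Let an algebraic group $G$ act on $X$. Each $\xi\in\fg$ induces a vector field on $X$, that is, a fibrewise linear function $H_\xi$ on $T^*X$. The \emph{moment map} is given by $\langle\Phi(w),\xi\rangle=H_\xi(w)$. It is equivariant for the coadjoint action, so $\cM=\overline{\Phi(T^*X)}$ is a $G$-stable closed subvariety of $\fg^*$. For $x\in X$ we have $\Phi(T_x^*X)=\fg_x^\perp$, a linear space of dimension $\dim Gx$. We recall the usual description of the differential of $\Phi$.

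\begin{lem}\label{l.differential}
For every $w\in T^*X$, the annihilator in $\fg$ of the image of $d\Phi_w$ is $\fg_w$.
\end{lem}

\begin{proof}
Take local coordinates $x_i$ on $X$ and dual coordinates $y_i$ on the cotangent spaces. The vector field induced by $\xi$ on $T^*X$ is
\[
\sum_i\left(\frac{\partial H_\xi}{\partial y_i}\frac{\partial}{\partial x_i}-\frac{\partial H_\xi}{\partial x_i}\frac{\partial}{\partial y_i}\right).
\]
It vanishes at $w$ exactly when $dH_\xi=\langle d\Phi,\xi\rangle$ does.
\end{proof}

\section{A criterion for bigness and proof of Theorem \ref{t.main}}

\subsection{Affine fibres of the moment map}

\begin{lem}\label{l.affine}
Let a linear algebraic group $G$ act on $X$, over an algebraically closed field of characteristic zero. Let $\lambda$ be a smooth point of $\cM$ satisfying \eqref{e.main}, and suppose that $\Phi\colon T^*X\to\cM$ is smooth along $F=\Phi^{-1}(\lambda)$. Then $F$ is affine.
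\end{lem}

\begin{proof}
Put $d=\dim\cM$, so that $F$ is smooth of pure dimension $2n-d$. For $w\in F$ the image of $d\Phi_w$ is $T_\lambda\cM$. By Lemma \ref{l.differential},
\[
\fg_w=(T_\lambda\cM)^\perp,
\]
which is independent of $w$. Hence the groups $G_w\subseteq G_\lambda$, for $w\in F$, have a common identity component $N$, of codimension $d$ in $G$. Since $G_\lambda$ preserves $F$, it normalises $N$. Each orbit $G_\lambda w$ is thus the quotient of the linear algebraic group $G_\lambda/N$ by the finite subgroup $G_w/N$, so it is affine. Its dimension is
\[
\dim G_\lambda-\dim N=d-\dim G\lambda\geq 2n-d=\dim F,
\]
so it is open in $F$. Therefore $F$ is a finite disjoint union of affine open subsets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.criterion}]
Let $K$ be an algebraic closure of $\bC(\cM)$, let $\lambda\in\cM(K)$ be the tautological point, and put $F=T^*X\times_{\cM}\Spec K$. This is the fibre over $\lambda$ of the moment map of the $G_K$-variety $X_K$. It is non-empty because $\Phi$ dominates $\cM$. Inequality \eqref{e.main} is a bound on the rank of the linear map $\xi\mapsto\xi\cdot\lambda$, so it holds at $K$-points of $\cM$ too. By generic smoothness, Lemma \ref{l.affine} applies over $K$, and $F$ is affine.

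Let $A$ be an ample divisor on $X$. Flat base change along $\bC[\cM]\to K$ gives
\begin{equation}\label{e.basechange}
H^0(T^*X,\rho^*\cO_X(-A))\otimes_{\bC[\cM]}K=H^0(F,\rho^*\cO_X(-A)|_F).
\end{equation}
A line bundle on a non-empty affine scheme has a non-zero section. Hence the left-hand side is non-zero, and $TX$ is big by Lemma \ref{l.twisted}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The group has to be linear: an abelian variety acting on itself satisfies \eqref{e.main}.
\item Formula \eqref{e.basechange} holds for any algebraic group and any divisor, and it also yields Liu's criterion \cite[Proposition 1.1]{Liu23}. Indeed, if $A$ is effective and big and $T^*X|_{\Supp(A)}$ does not dominate $\cM$, then $\rho^*\cO_X(-A)$ is trivial on $F$, so $TX$ is big.
\end{enumerate}
\end{rem}

\subsection{Proof of Theorem \ref{t.main}}

It remains to check \eqref{e.main} in the two cases.

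\subsubsection{Spherical varieties}

Let $G$ be connected and reductive, and let $X$ be \emph{spherical}, meaning that a Borel subgroup has an open orbit in $X$. Embed $G$ in some $\GL_N$ and identify $\fg^*$ with $\fg$ by the trace form. Fix opposite Borel subgroups $B$ and $B^-$, with common maximal torus $T$. The nilradicals of $\fb$ and $\fb^-$ are $\fu=\fb^\perp$ and $\fu^-=(\fb^-)^\perp$.

For a parabolic subgroup $P\supseteq B$, write $\fp=\fl\oplus\fn$, where $\fl\supseteq\ft$ is the Levi subalgebra and $\fn=\fp^\perp$ is the nilradical. Let $\fz\subseteq\ft$ be the centre of $\fl$.

\begin{lem}\label{l.contraction}
For some parabolic subgroup $P\supseteq B$, the variety $\cM$ contains an $n$-dimensional linear space of the form $\fa\oplus\fn$ with $\fa\subseteq\fz$.
\end{lem}

\begin{proof}
Let $\fh=\fg_x$, where $x$ lies in the open $B^-$-orbit. Then $\fh^\perp\subseteq\cM$ has dimension $n$. From $\fh+\fb^-=\fg$ we get $\fh^\perp\cap\fu^-=0$, so $\fh^\perp$ is contained in the graph of a linear map $\psi\colon\fb\to\fu^-$.

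Choose a one-parameter subgroup $\gamma$ of $T$ whose weights on the root spaces of $\fu$ are positive and pairwise distinct. Taking limits in Grassmannians, set
\[
\fs=\lim_{t\to\infty}\gamma(t)\cdot\fh,\qquad V=\fs^\perp=\lim_{t\to\infty}\gamma(t)\cdot\fh^\perp.
\]
Then $\fs$ is a subalgebra, and $V\subseteq\cM$ because $\cM$ is closed and $G$-stable. Since $\gamma(t)\psi\gamma(t)^{-1}\to0$, we have $V\subseteq\fb$, that is, $\fs\supseteq\fu$.

The subalgebra $\fs$ is stable under $\gamma$, hence under $T$, which has the same eigenspaces in $\fg$. Its normaliser $P$ in $G$ therefore satisfies $\fp\supseteq\ft+\fs\supseteq\fb$, and is parabolic. From $\fs\subseteq\fp$ we get $V\supseteq\fn$, so $V=\fa\oplus\fn$ with $\fa=V\cap\fl$. As $V$ is $P$-stable and lies in $\fb$, the space $\fa$ is a solvable ideal of the reductive algebra $\fl$. Thus $\fa\subseteq\fz$.
\end{proof}

\begin{lem}\label{l.sheet}
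For any parabolic subgroup $P\supseteq B$ and any $z\in\fz$, we have $\dim G(z+\fn)\geq2\dim\fn$.
\end{lem}

\begin{proof}
The group $P$ preserves each $z+\fn$, so the triples $(gP,y,z)$ with $y\in g(z+\fn)$ form a closed irreducible subset of $G/P\times\fg\times\fz$. Its image $I\subseteq\fg\times\fz$ is irreducible, and closed since $G/P$ is complete. The fibre of $I\to\fz$ over $z$ is $G(z+\fn)$, which contains $Gz$. For general $z\in\fz$ we have $\fg_z=\fl$, hence $\dim Gz=2\dim\fn$. No fibre of a surjective morphism of varieties has smaller dimension than the general one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(1)]
Take $\fa\oplus\fn\subseteq\cM$ as in Lemma \ref{l.contraction}, and let $\chi\colon\cM\to\bC^N$ send a matrix to its characteristic polynomial. The map $\chi$ is finite on $\fa\subseteq\ft$, so $\dim\chi(\fa)=\dim\fa$. It is $G$-invariant, and it is constant on $z+\fn$ for $z\in\fa$, as one sees by putting $B$ in triangular form. By Lemma \ref{l.sheet}, all its fibres over $\chi(\fa)$ have dimension at least $2\dim\fn$. Hence
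\[
\dim\cM\geq\dim\fa+2\dim\fn.
\]
On the other hand, the orbit of a general $\lambda\in\cM$ lies in a general fibre of $\chi$, so
\[
\dim\cM-\dim G\lambda\geq\dim\chi(\cM)\geq\dim\fa.
\]
General orbits have maximal dimension, so this holds for every $\lambda\in\cM$. Since $\dim\fa+\dim\fn=n$, the sum of the two inequalities is \eqref{e.main}. Proposition \ref{p.criterion} now applies.
\end{proof}

\subsubsection{Commutative groups}

\begin{proof}[Proof of Theorem \ref{t.main}(2)]
Coadjoint orbits are points. If $Gx$ is open, then $\cM$ contains the $n$-dimensional space $\fg_x^\perp$. So \eqref{e.main} holds, and Proposition \ref{p.criterion} applies.
\end{proof}

\section{Compactifications of vector groups and proof of Theorem \ref{t.EC}}

\subsection{Setting and minimal rational curves}\label{ss.setting}

Let $X$ be as in Theorem \ref{t.EC}. We identify $G=\bG_a^n$ with $\fg$ and with the open orbit $O$. The boundary $D=X\setminus O$ is a prime divisor generating $\Pic(X)$ \cite[Theorem 2.5]{HT99}. The map $\Phi$ is $G$-invariant, and on $T^*O=O\times\fg^*$ it is the second projection.

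For an irreducible hypersurface $\cH\subseteq\bP(\fg^*)$, let $D_{\cH}$ be the closure of $O\times\cH$ in $\bP(T^*X)$. If $f$ is a reduced equation of $\cH$, then
\begin{equation}\label{e.divisor}
(\deg\cH)\Lambda\sim\operatorname{div}(f\circ\Phi)=D_{\cH}+e_{\cH}\,\pi^*D
\end{equation}
for an integer $e_{\cH}\geq0$. It is positive exactly when $\cH\supseteq\bP(\cM_D)$.

Fix a family $\cK$ of minimal rational curves, that is, an irreducible component of the space of rational curves whose members through a general point form a non-empty proper family. The \emph{VMRT} $\cC_o\subseteq\bP(\fg)$ is the closure of the set of tangent directions at $o$ of members of $\cK$. The \emph{total dual VMRT} is the closure in $\bP(T^*X)$ of the union of the dual varieties of the VMRTs at general points. Put $p=\dim\cC_o$.

We use two standard facts. Members of $\cK$ have anticanonical degree $p+2$ \cite[\S\,1]{Hwa01}, and a general member avoids any given closed subset of codimension at least $2$ \cite[II.3.7]{Kol96}. The only other result we need on these curves is due to Fu and Hwang.

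\begin{prop}[{\cite[Proposition 5.4]{FH20}}]\label{p.FH}
Let $X$ be as above and suppose that $\cC_o$ is smooth. Then $\cC_o$ is irreducible. Each member $C$ of $\cK$ through $o$ is the closure of a one-dimensional linear subspace of $\fg$, and $D\cdot C=1$.
\end{prop}

\subsection{A frame at infinity}

Assume in this subsection that $\cC_o$ is smooth, and let $S\subseteq\fg\setminus\{0\}$ be the cone over it. For general $v\in S$, the map $t\mapsto tv$ extends to the normalisation $\varphi_v\colon\bP^1\to X$ of a member of $\cK$. Put $x_v=\varphi_v(\infty)\in D$. Every member of $\cK$ meeting $O$ is a translate of a member through $o$. The avoidance property therefore gives:
\begin{equation}\label{e.avoid}
\text{if $Z\subsetneq D$ is closed and $G$-stable, then $x_v\notin Z$ for general $v\in S$.}
\end{equation}

Choose a basis $\xi_0,\dots,\xi_{n-1}$ of $\fg$ such that $\xi_0=v$ and $\xi_0,\dots,\xi_p$ span $T_vS$. We regard the $\xi_i$ both as sections of $\varphi_v^*TX$ and as coordinates on $\fg^*$.

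\begin{lem}\label{l.frame}
For general $v\in S$, the sections
\[
t^2\xi_0,\quad t\xi_1,\dots,t\xi_p,\quad \xi_{p+1},\dots,\xi_{n-1}
\]
form a frame of $\varphi_v^*TX$ on $\bP^1\setminus\{0\}$.
\end{lem}

\begin{proof}
The rational map $S\times\bP^1\dashrightarrow X$, $(v,t)\mapsto tv$, is defined outside a subset of codimension at least $2$. It is thus a morphism near $\{v\}\times\bP^1$ for general $v$. Its differential sends the regular vector field $t^2\partial_t$ of $\bP^1$ to $t^2\xi_0$, and the vector $\xi_i\in T_vS$ to $t\xi_i$. Hence all the listed sections are regular on $\bP^1$. Their wedge product vanishes to order exactly $p+2$ at $t=0$. Since $\deg\varphi_v^*TX=p+2$, it has no other zero.
\end{proof}

Let $s=1/t$, and let $y_0,\dots,y_{n-1}$ be the fibre coordinates on $\varphi_v^*T^*X$ given by this frame. In these coordinates the moment map is
\begin{equation}\label{e.local}
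\Phi(s,y)=(s^2y_0,\ sy_1,\dots,sy_p,\ y_{p+1},\dots,y_{n-1}).
\end{equation}

\subsection{The pseudoeffective cone and the dual VMRT}

\begin{proof}[Proof of Theorem \ref{t.EC}]
(1) The group $\Pic(\bP(T^*X))$ has the basis $\Lambda,\pi^*D$, and both line bundles are $G$-linearised. By Borel's fixed point theorem, every non-empty complete linear system has a $G$-stable member. The components of such a member are $G$-stable, so each is $\pi^*D$ or some $D_{\cH}$. These divisors therefore span the effective cone.

By Theorem \ref{t.main}(2), some class $m\Lambda-\pi^*D$ is effective. In view of \eqref{e.divisor}, there is an $\cH_0$ with $e_{\cH_0}>0$, and $\Lambda$ is a positive combination of $D_{\cH_0}$ and $\pi^*D$. The divisors $D_{\cH}$ with $e_{\cH}=0$ are equivalent to multiples of $\Lambda$, so they can be omitted. This proves (1).

(2) The affine cone $\check S\subseteq\fg^*$ over the dual variety of $\cC_o$ is the closure of the union of the spaces $(T_vS)^\perp$ for general $v\in S$. Setting $s=0$ in \eqref{e.local} gives
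\[
\Phi(T^*_{x_v}X)=(T_vS)^\perp.
\]
Hence $\check S\subseteq\cM_D$. The set of $x\in D$ with $\Phi(T_x^*X)\subseteq\check S$ is closed and $G$-stable, and contains the general $x_v$. By \eqref{e.avoid} it is all of $D$, so $\cM_D=\check S$.

(3) The VMRTs over $O$ are the translates of $\cC_o$, so $D_{\cH}$ is the total dual VMRT. By (2), the only irreducible hypersurface containing $\bP(\cM_D)$ is $\cH$, and (1) gives the description of the cone. It remains to show that $e_{\cH}=2$.

Let $f$ be a reduced equation of $\cH$ and let $v\in S$ be general. Then $f$ vanishes on $(T_vS)^\perp=\{\xi_0=\dots=\xi_p=0\}$. A general point of this space is a smooth point of $\check S$. By the biduality theorem \cite[Chapter 1]{Tev05}, the differential of $f$ there is a non-zero multiple of $v=\xi_0$. Thus
\[
f\equiv\xi_0\,c(\xi_{p+1},\dots,\xi_{n-1})\mod(\xi_0,\dots,\xi_p)^2
\]
for a non-zero polynomial $c$. Substituting \eqref{e.local}, we find
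\[
f(\Phi(s,y))\equiv s^2\bigl(y_0\,c(y_{p+1},\dots,y_{n-1})+q(y_1,\dots,y_{n-1})\bigr)\mod s^3
\]
for some polynomial $q$. So on $\bP(\varphi_v^*T^*X)$ the section $f\circ\Phi$ vanishes to order exactly $2$ along the fibre $s=0$.

By \eqref{e.avoid}, applied to $Z=\{x\in D\mid\pi^{-1}(x)\subseteq D_{\cH}\}$, the divisor $D_{\cH}$ does not contain $\pi^{-1}(x_v)$. By Proposition \ref{p.FH}, the divisor $\varphi_v^*D$ is the reduced point $\infty$. Hence \eqref{e.divisor} shows that this order of vanishing is $e_{\cH}$, and $e_{\cH}=2$.
\end{proof}

\begin{thebibliography}{HLS22}

\bibitem[BK79]{BK79}
W.~Borho and H.~Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. \textbf{54} (1979), 61--104.

\bibitem[Bri90]{Bri90}
M.~Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra \textbf{134} (1990), 115--143.

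\bibitem[FH20]{FH20}
B.~Fu and J.-M.~Hwang, \emph{Euler-symmetric projective varieties}, Algebr. Geom. \textbf{7} (2020), 377--389; arXiv:1707.06764.

\bibitem[FL24]{FL24}
B.~Fu and J.~Liu, \emph{Symplectic singularities arising from algebras of symmetric tensors}, arXiv:2409.07264.

\bibitem[GS84]{GS84}
V.~Guillemin and S.~Sternberg, \emph{Multiplicity-free spaces}, J. Differential Geom. \textbf{19} (1984), 31--56.

\bibitem[HLS22]{HLS22}
A.~H\"oring, J.~Liu and F.~Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 27--59.

\bibitem[Hsi15]{Hsi15}
J.-C.~Hsiao, \emph{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. \textbf{14} (2015).

\bibitem[HT99]{HT99}
B.~Hassett and Y.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbf{G}_a^n$}, Int. Math. Res. Not. (1999), no.~22, 1211--1230.

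\bibitem[Hwa01]{Hwa01}
J.-M.~Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes \textbf{6} (2001), 335--393.

\bibitem[Kno90]{Kno90}
F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. \textbf{99} (1990), 1--23.

\bibitem[Kno94]{Kno94}
F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kon26]{Kon26}
N.~Kononenko, \emph{Affinizations of cotangent bundles of reductive group compactifications}, arXiv:2612.34489.

\bibitem[Liu23]{Liu23}
J.~Liu, \emph{On moment map and bigness of tangent bundles of $G$-varieties}, Algebra Number Theory \textbf{17} (2023). Statements are numbered as in arXiv:2202.11433.

\bibitem[Mor79]{Mor79}
S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

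\bibitem[Pop86]{Pop86}
V.~L.~Popov, \emph{Contractions of actions of reductive algebraic groups}, Mat. Sb. \textbf{130} (1986), 310--334.

\bibitem[Ric74]{Ric74}
R.~W.~Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. \textbf{6} (1974), 21--24.

\bibitem[Tev05]{Tev05}
E.~A.~Tevelev, \emph{Projective duality and homogeneous spaces}, Springer, 2005.

\bibitem[Tim11]{Tim11}
D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem[Vin01]{Vin01}
E.~B.~Vinberg, \emph{Commutative homogeneous spaces and co-isotropic symplectic actions}, Russian Math. Surveys \textbf{56} (2001), 1--60.

\end{thebibliography}

\end{document}
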